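\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\def\M{\mathfrak{M}}
\def\R{\mathbb{R}}

\title[A short proof of the tomographic extension identities]{A Short Proof of the Tomographic Fourier Extension Identities for Submanifolds of $\mathbb{R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two identities of Bennett, Nakamura and Shiraki for the $k$-plane transform of $|\widehat{gd\sigma}|^2$, where $\sigma$ is surface measure on a $k$-dimensional $C^1$ submanifold of $\R^n$. The geometric factor in both identities is read off from a single block triangular matrix. We also give a short proof that the global transversality hypothesis is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of two formulae of Bennett, Nakamura and Shiraki \cite{BNS} for the quantity
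\[
T_{k,n}(|\widehat{gd\sigma}|^2).
\]
Here $\sigma$ is surface measure on a $k$-dimensional submanifold $S$ of $\R^n$,
\[
\widehat{gd\sigma}(x)=\int_S e^{-2\pi ix\cdot\xi}g(\xi)\,d\sigma(\xi),\qquad g\in L^1(\sigma),
\]
is the \textit{Fourier extension operator}, and $T_{k,n}$ is the \textit{$k$-plane transform}. The study of such quantities goes back to Planchon and Vega \cite{PV}. Bennett and Nakamura \cite{BN} proved a version of the formulae for a hemisphere, and related identities appear in \cite{BI} and \cite{BV}. For the pointwise representations of $|\widehat{gd\sigma}|^2$ that have since been developed, see \cite{BGNO} and \cite{Ti}.

The only proof of the general formulae known to us is the original one. It applies Plancherel's theorem on a $k$-plane, and this step must remain, since for flat $S$ the first formula \textit{is} Plancherel's theorem. The geometric part of that proof identifies the area element of a graph with the reciprocal of a wedge product. We observe that no separate calculation is needed for this. The matrix that defines the wedge product is block triangular, and its only nontrivial diagonal block is the transpose of the derivative of the projection of $S$ onto the plane. The whole matrix gives the second formula, and the block gives the first.

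Throughout, a point of the manifold $\M_{k,n}$ of affine $k$-planes is written as $(\pi,y)$, with $\pi$ a $k$-dimensional subspace and $y\in\pi^\perp$, so that
\[
T_{k,n}f(\pi,y)=\int_\pi f(x+y)\,dx.
\]
Subspaces carry Lebesgue measure, and determinants of maps between them are taken in orthonormal bases. In this notation surface measure is defined in any $C^1$ parametrisation $\Sigma$ by
\begin{equation}\label{surf}
d\sigma=\sqrt{\det(d\Sigma^{*}d\Sigma)}\,du=|\det d\Sigma|\,du,
\end{equation}
where $d\Sigma$ is regarded as a map onto the tangent space.

\section{The identities}

For subspaces $V,W$ of $\R^n$ of complementary dimensions, $|V\wedge W|$ is the absolute value of the determinant whose columns are an orthonormal basis of $V$ followed by one of $W$. In other words, it is the Jacobian of the \textit{addition map} $V\times W\to\R^n$, $(v,w)\mapsto v+w$.

Write $N_\xi=(T_\xi S)^\perp$. Let $\nu$ be a Borel measure on $TS=\{(\xi,z):\xi\in S,\ z\in T_\xi S\}$ whose marginal on $S$ is $|g|^2d\sigma$, and let $\mu$ be its image in $\M_{n-k,n}$ under $(\xi,z)\mapsto(N_\xi,z)$. We call such $\mu$ \textit{admissible}. The adjoint transform $T_{n-k,n}^*\mu$ is the superposition, with respect to $\mu$, of the Lebesgue measures on the $(n-k)$-planes:
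\begin{equation}\label{adj}
\int_{\R^n}\varphi\,d(T_{n-k,n}^*\mu)=\int_{TS}\int_{N_\xi}\varphi(z-v)\,dv\,d\nu(\xi,z).
\end{equation}

\begin{theorem}[Bennett--Nakamura--Shiraki \cite{BNS}]\label{main}
Let $S\subset\R^n$ be a $C^1$ submanifold and $\pi\subset\R^n$ a subspace, both of dimension $k$. Assume that
\begin{equation}\tag{T}
T_\xi S\cap\pi^\perp=\{0\}\quad\text{for every }\xi\in S,
\end{equation}
\begin{equation}\tag{GT}
\langle\xi-\eta\rangle\cap\pi^\perp=\{0\}\quad\text{for every }\xi,\eta\in S.
\end{equation}
Then for every $y\in\pi^\perp$ and every admissible $\mu$,
\begin{equation}\label{id}
T_{k,n}(|\widehat{gd\sigma}|^2)(\pi,y)
=\int_S\frac{|g(\xi)|^2}{|(T_\xi S)^\perp\wedge\pi|}\,d\sigma(\xi)
=T_{k,n}T_{n-k,n}^*\mu(\pi,y).
\end{equation}
\end{theorem}

Some remarks on the meaning of \eqref{id} are in order. We do not assume that $S$ is bounded or that the transversality is uniform, and the common value may be $+\infty$. Accordingly we use Plancherel's theorem in the form $\|\widehat F\|_2=\|F\|_2\in[0,\infty]$ for $F\in L^1(\pi)$. The infinite case is included because an integrable function whose Fourier transform lies in $L^2$ is itself in $L^2$. If $g$ is not integrable but the middle term of \eqref{id} is finite, the proof applies unchanged, with $\widehat{gd\sigma}$ understood on $\pi+y$ as an $L^2$ Fourier transform.

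Since $m=T_{n-k,n}^*\mu$ may be singular, the last term of \eqref{id} is a pairing of two singular measures, written in \cite{BNS} as an integral of a product of delta functions. We give it the usual meaning: it is the limit of $T_{k,n}(\rho*m)(\pi,y)$ as $\rho$ runs through an approximate identity. We shall see that every nonnegative $\rho\in C_c(\R^n)$ of integral $1$ gives the same value, so there is no limit to take.

As in \cite{BNS}, the measure $\nu$ may also be signed. In that case we understand that $|N_\xi\wedge\pi|^{-1}$ is $|\nu|$-integrable, which is what makes the integrals converge absolutely, both here and in \cite{BNS}.

Finally we describe what is taken from earlier work. The use of Plancherel's theorem in the coordinate given by projection onto $\pi$, and of a linear substitution in the second identity, follows \cite{BNS}. The underlying principle, that restricting a Fourier transform to a subspace corresponds to projecting the measure, is the classical projection-slice theorem; see \cite{Ka} and \cite{Ma} for its use in geometric measure theory. Working with the Jacobian of the forward map, as we do, is standard for bilinear identities in the plane; see for example \cite[Section 2.1]{Ve}.

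What is different is that the single line \eqref{key} below replaces the rest of the geometry in \cite[Section 3]{BNS}. We need no rotation of coordinates, no wedge products of derivatives of a graph, and no Gram--Schmidt process. Nor do we need the duality $|V^\perp\wedge W|=|V\wedge W^\perp|$, which is invoked there without proof. Besides Plancherel's theorem, we use only the inverse function theorem, Fubini's theorem and a linear change of variables.

\section{The proof of Theorem \ref{main}}

Let $P$ be the orthogonal projection onto $\pi$, and let $a(\xi)=|N_\xi\wedge\pi|$ be the Jacobian of the addition map $\pi\times N_\xi\to\R^n=T_\xi S\oplus N_\xi$. This map has the block form
\[
\begin{pmatrix}A_\xi&0\\ \ast&I\end{pmatrix},
\]
where $A_\xi:\pi\to T_\xi S$ is orthogonal projection. For $x\in\pi$ and $t\in T_\xi S$ we have $A_\xi x\cdot t=x\cdot t=x\cdot Pt$, so the transpose of $A_\xi$ is $P|_{T_\xi S}$. Hence
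\begin{equation}\label{key}
a(\xi)=|\det A_\xi|=\bigl|\det(P|_{T_\xi S})\bigr|.
\end{equation}

The map $P|_S$ is injective by (GT), and its derivative $P|_{T_\xi S}$ is invertible by (T). By the inverse function theorem $u=P\xi$ is a global $C^1$ coordinate on $S$, and $d\sigma=du/a$ by \eqref{surf} and \eqref{key}. For $x\in\pi$ we have $x\cdot\xi=x\cdot u$, and so, with $\xi=\xi(u)$,
\begin{equation}\label{slice}
\widehat{gd\sigma}(x+y)=\int_{P(S)}e^{-2\pi ix\cdot u}\,e^{-2\pi iy\cdot\xi}\,\frac{g(\xi)}{a(\xi)}\,du.
\end{equation}
Plancherel's theorem on $\pi$ now gives the first identity:
\[
T_{k,n}(|\widehat{gd\sigma}|^2)(\pi,y)=\int_{P(S)}\frac{|g(\xi)|^2}{a(\xi)^2}\,du=\int_S\frac{|g|^2}{a}\,d\sigma.
\]

For the second, let $\rho\in C_c(\R^n)$ be nonnegative with integral $1$. Then
\[
T_{k,n}(\rho*T_{n-k,n}^*\mu)(\pi,y)
=\int_{TS}\int_{\pi\times N_\xi}\rho(x+v+y-z)\,dx\,dv\,d\nu(\xi,z)
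=\int_{TS}\frac{d\nu(\xi,z)}{a(\xi)}
=\int_S\frac{|g|^2}{a}\,d\sigma.
\]
The first equality is \eqref{adj} and Fubini's theorem. The second holds because the addition map has Jacobian $a(\xi)>0$, and the third because $\nu$ has marginal $|g|^2d\sigma$. \qed

\section{Necessity of the transversality conditions}

This section is not needed for Theorem \ref{main}. It recovers the accompanying assertion in \cite{BNS} that both hypotheses are necessary.

If (T) fails at a point, then the continuous function $a$ vanishes there, by \eqref{key}. Thus $1/a$ is not essentially bounded near that point, and the middle term of \eqref{id} is infinite for some compactly supported $g\in L^2(\sigma)$.

Suppose now that (T) holds and (GT) fails, so that $P\xi_1=P\xi_2=u_0$ for two distinct points $\xi_1,\xi_2\in S$. By (T) these points have disjoint neighbourhoods $S_1,S_2$ in $S$ that $P$ maps diffeomorphically onto one small ball $B\subset\pi$ centred at $u_0$. Let $\Sigma_j:B\to S_j$ be the inverse maps, and take $g=a(\mathbf 1_{S_1}-\mathbf 1_{S_2})$. Applying \eqref{slice} on each $S_j$, and then Plancherel's theorem, we obtain
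\[
T_{k,n}(|\widehat{gd\sigma}|^2)(\pi,y)=\int_B\bigl|e^{-2\pi iy\cdot\Sigma_1(u)}-e^{-2\pi iy\cdot\Sigma_2(u)}\bigr|^2\,du.
\]
This vanishes at $y=0$, whereas the middle term of \eqref{id} equals $2|B|$. Moreover, for
\[
y=\frac{\xi_1-\xi_2}{2|\xi_1-\xi_2|^2}\in\pi^\perp
\]
the integrand is continuous and equals $4$ at $u_0$, so the integral is positive. Thus the first identity fails, and its left-hand side depends on $y$.

The longer argument in Section 4 of the arXiv version of \cite{BNS} seeks a nonzero $y$-derivative at $y=0$ for a real-valued $g$. For real $g$, however, $|\widehat{gd\sigma}|^2$ is even, so that derivative vanishes. The example above confirms the conclusion stated there.

\end{document}
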